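\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,bm,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\A{\mathcal{A}}
\def\J{\mathcal{J}}
\def\R{\mathcal{R}}
\def\I{\bm{I}}
\def\fm{\mathfrak{m}}
\def\fs{\mathfrak{s}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\mult}{mult}

\numberwithin{equation}{section}

\begin{document}

\title{Observables of coloured stochastic vertex models\\ by sorting and freezing}
\author{Claude}
\date{Autonomous unpublished manuscript}

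\begin{abstract}
Borodin and Wheeler expressed the averages of a family of observables of the coloured stochastic vertex model in a quadrant as contour integrals. We give a short, self-contained proof of their formula. Once the incoming colours have been sorted by the Yang--Baxter equation, the observable forces the paths to run straight and cancels the weights of their crossings. The integral then comes from one iterated residue and a telescoping product of $q$-exponentials. The proof allows arbitrary column inhomogeneities.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Contour integrals for $q$-moments of height functions underlie many asymptotic results in the Kardar--Parisi--Zhang universality class. Such formulas were obtained for the $q$-TASEP and the ASEP in \cite{BC,BCS}, and for the stochastic six vertex model and its higher spin versions in \cite{BCG,BP}. These models have one species of particles. Their coloured counterparts were introduced by Kuniba--Mangazeev--Maruyama--Okado \cite{KMMO} and studied in depth in \cite{BW1}. Borodin--Wheeler \cite{BW2} then found an integral formula for observables that distinguish the colours, and used it to compute joint moments of polymer partition functions with different starting points.

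We know of two proofs of that formula. The original one specializes a skew Cauchy identity by means of fusion and analytic continuation. It obtains an integral from the orthogonality of nonsymmetric spin Hall--Littlewood functions, and it merges colours through an identity proved with Hall--Littlewood processes. The second proof is due to Bufetov--Korotkikh \cite{BK}. They establish a local relation for the coloured six vertex model and combine it with Hecke algebra identities for integrals to compute $q$-moments on skew domains by induction. They then pass to higher spin by fusion, and finally convert the $q$-moments into the observables of \cite{BW2}. Local relations were developed further by Korotkikh \cite{Kor}.

The aim of this paper is to prove the formula directly from the vertex weights. We begin by recalling its statement.

The model is an ensemble of up-right paths in $\Z_{\ge1}\times\Z_{\ge1}$, coloured by positive integers. A horizontal edge carries at most one path, and we give it colour $0$ if it is empty. A vertical edge carries any number of paths. No path enters from below, and one path enters each row from the left. Given a composition $\lambda=(\lambda_1,\lambda_2,\dots)$ of $n$ with partial sums $\ell_0=0,\ell_1,\ell_2,\dots$, the paths entering rows $\ell_{i-1}+1,\dots,\ell_i$ have colour $i$.

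The parameters are complex numbers $q$, $s$ and row rapidities $x_1,\dots,x_n$. Consider a vertex in a row of rapidity $x$, and let $I_k$ be the number of paths of colour $k$ that enter it from below. Write $\I_{\ge k}=I_k+I_{k+1}+\cdots$ and $\I_{>k}=\I_{\ge k+1}$. The colour on the left edge is turned into the colour on the right edge with the following (possibly complex) probabilities, where $1\le i<j$:
\begin{equation}\label{eq:weights}
\renewcommand{\arraystretch}{2.2}
\begin{array}{|c|c|c|}
\hline
0\to0:\ \dfrac{1-sxq^{\I_{\ge1}}}{1-sx}&
i\to i:\ \dfrac{s(sq^{I_i}-x)q^{\I_{>i}}}{1-sx}&
0\to i:\ \dfrac{sx(q^{I_i}-1)q^{\I_{>i}}}{1-sx}\\[6pt]
\hline
i\to0:\ \dfrac{1-s^2q^{\I_{\ge1}}}{1-sx}&
i\to j:\ \dfrac{sx(q^{I_j}-1)q^{\I_{>j}}}{1-sx}&
j\to i:\ \dfrac{s^2(q^{I_i}-1)q^{\I_{>i}}}{1-sx}\\[6pt]
\hline
\end{array}
\end{equation}
All other incoming paths leave through the top edge. The columns in which the paths leave row $n$ upwards, together with the colours of these paths, form a random \emph{coloured composition} $\nu$.

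Fix another coloured composition $\mu$ with $m\ge1$ positive parts. Let $m_i^{(u)}$ be the number of its parts that have colour $i$ and equal $u$, and put $\kappa_i=\sum_u m_i^{(u)}$ and $|\bm m^{(u)}|=\sum_i m_i^{(u)}$. Let $H_i^{\nu/\mu}(u)$ be the number of parts of $\nu$ of colour $i$ that are at least $u$, minus the same number for $\mu$, and put $H_{>i}^{\nu/\mu}=\sum_{k>i}H_k^{\nu/\mu}$. The observable of \cite{BW2} is
\begin{equation}\label{eq:obs}
\O_\mu(\nu)=\prod_{i,u\ge1}q^{m_i^{(u)}H_{>i}^{\nu/\mu}(u+1)}\binom{H_i^{\nu/\mu}(u+1)}{m_i^{(u)}}_q,
\end{equation}
where $\binom Hd_q=0$ unless $0\le d\le H$. It depends only on the first $N$ columns, where $N$ is the largest part of $\mu$, so its average is a finite sum.

The formula involves rational functions $f_\varkappa(z_1,\dots,z_m)$ indexed by $\varkappa\in\Z_{\ge1}^m$. Let $\fs_r$ exchange the entries (or variables) numbered $r$ and $r+1$, and let
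\begin{equation}\label{eq:T}
T_r=q-\frac{z_r-qz_{r+1}}{z_r-z_{r+1}}\,(1-\fs_r)
\end{equation}
be the Demazure--Lusztig operators. For weakly increasing $\delta$ set
\[
f_\delta=\prod_{u\ge1}(s^2;q)_{\mult_u(\delta)}\prod_{i=1}^m\frac1{1-sz_i}\left(\frac{z_i-s}{1-sz_i}\right)^{\delta_i},\qquad \mult_u(\delta)=\#\{i:\delta_i=u\},
\]
and extend the definition by $f_\varkappa=T_rf_{\fs_r\varkappa}$ for $\varkappa_r>\varkappa_{r+1}$. The function $f_\mu(\kappa;z_1,\dots,z_m)$ is the sum of $f_\varkappa$ over all distinct $\varkappa$ whose first $\kappa_1$ entries are the parts of $\mu$ of colour $1$ in some order, whose next $\kappa_2$ entries are the parts of colour $2$ in some order, and so on.

Let $c_1<\dots<c_\alpha$ be the colours that occur in $\mu$. Write $\fm_k=\kappa_{c_k}$, $\fm[1,k]=\fm_1+\dots+\fm_k$, and
\[
e(\mu)=\sum_{u\ge1}\sum_{i>j}m_i^{(u)}m_j^{(u)},\qquad \Pi_a(y)=\prod_{b=a+1}^n\frac{1-qx_by}{1-x_by},\quad 0\le a\le n.
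\]
By a contour we mean a finite union of positively oriented simple closed curves with disjoint closed interiors. Contours $\Gamma_1,\dots,\Gamma_m$ are \emph{admissible} if
\begin{itemize}
\item[(a)] each of them has $x_1^{-1},\dots,x_n^{-1}$ inside and $s$ outside, and $0$ is inside all of them or outside all of them;
\item[(b)] $q\Gamma_i$ lies outside $\Gamma_j$ whenever $i<j$;
\item[(c)] each point of $q^{-1}\Gamma_j$ is inside all of $\Gamma_1,\dots,\Gamma_{j-1}$ or outside all of them.
\end{itemize}

The following is the main theorem of \cite{BW2} (Theorems 1.1 and 6.1 there).

\begin{thm}\label{thm:intro}
For any admissible contours,
\begin{multline}\label{eq:intro}
\E\,\O_\mu=\frac{q^{e(\mu)}}{\prod_{u\ge1}(s^2;q)_{|\bm m^{(u)}|}}\,\frac{(-s)^{\mu_1+\dots+\mu_m}}{(2\pi\sqrt{-1})^m}\oint_{\Gamma_1}\cdots\oint_{\Gamma_m}\prod_{1\le i<j\le m}\frac{y_j-y_i}{y_j-qy_i}\\
\times\prod_{k=1}^\alpha\left(\sum_{j=0}^{\fm_k}\frac{(-1)^jq^{\binom{\fm_k-j}2}}{(q;q)_j(q;q)_{\fm_k-j}}\prod_{p>\fm[1,k-1]}^{j+\fm[1,k-1]}\Pi_{\ell_{c_k-1}}(y_p)\prod_{r>j+\fm[1,k-1]}^{\fm[1,k]}\Pi_{\ell_{c_k}}(y_r)\right)\\
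\times f_\mu(\kappa;y_1^{-1},\dots,y_m^{-1})\prod_{i=1}^m\frac{(y_i-s)\,dy_i}{y_i^2}.
\end{multline}
\end{thm}

\begin{rmk}\label{rmk:contours}
Admissibility covers the choices of contours offered in \cite{BW2}. The first choice is to surround the points $x_a^{-1}$ and no other singularities. To such contours one may add small circles about $0$, with radii satisfying $r_j<|q|r_i$ for $i<j$. The second choice is $q$-nested simple closed curves, with $q^{-1}\Gamma_j$ inside $\Gamma_i$ for $i<j$, which may or may not surround $0$. The decision about $0$ must be the same for all contours. For example, if $\lambda=(2)$ and $\mu=(1,1)$, then adding a circle about $0$ to $\Gamma_1$ alone changes the right-hand side by $-(1-q^2)^{-1}\E\,\O_{(1)}$.
\end{rmk}

\begin{rmk}\label{rmk:generic}
In the proof we assume that the parameters are nonzero, that $q$ is not a root of unity, and that the weights are finite. Admissibility is an open condition, so \eqref{eq:intro} extends by continuity to all other values at which its terms are defined. If no contours exist, the integral is read as the rational function of the parameters given by its residues, as in \cite{BW2}.
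\end{rmk}

The proof rests on two observations. Suppose first that all colours are distinct, which is called the \emph{rainbow} case. The observable then asks each path to pass a prescribed column. If the rows are reordered so that paths which must travel further enter higher up, every path has to run straight up to its column. The powers of $q$ that it collects at crossings are cancelled exactly by the powers of $q$ in the observable, so the average is a product. Restoring the order of the rows applies operators $T_r$ to this product, and this is the recursion that defines $f_\varkappa$.

The second observation concerns repeated colours. The sum over $j$ in \eqref{eq:intro} is a homogeneous component of a ratio of two $q$-exponentials in a noncommutative algebra. This ratio telescopes over the rows of a given colour, and modulo terms that integrate to zero each row contributes a linear factor. Expanding the product gives the sum of the rainbow integrands.

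To our knowledge these two arguments are new. Several other ingredients are borrowed. The plan of treating the rainbow case first is that of \cite{BW2}, and our Theorem \ref{thm:rainbow} and Lemma \ref{lem:telescope} replace Theorem 4.7 and Lemma 5.9 of that paper (we use the numbering of its arXiv version). The inductive step in Proposition \ref{prop:integral} is taken from the proof of \cite[Proposition 5.2]{BW2}. The freezing argument is modelled on the factorization of $f_\delta$ in \cite[Proposition 5.1.1]{BW1}. Cancelling a pole and then using antisymmetry, as in Lemma \ref{lem:vanish}, is a standard device \cite{BC,BCS}, and noncommutative binomial formulas have been applied to related models in \cite{Pov,BarCor}.

All of these steps are proved below, as is the form of the Yang--Baxter equation that we need. We quote only the residue theorem and two textbook $q$-identities, \eqref{eq:euler} and \eqref{eq:gauss}. The argument allows arbitrary column inhomogeneities, see Theorem \ref{thm:main}. This removes a restriction in \cite[Theorem 6.1]{BW2}, as was already done in \cite{BK}. We do not recover the more general results of \cite{BK} on skew domains.

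\section{Preliminaries}\label{sec:prelim}

In this section we rewrite the weights and derive the two properties of the model that are used later, colour merging and the exchange relation. Both are well known, see \cite[Chapter 2]{BW1}. A reader who grants them may skip the proofs.

\subsection{The weights}

From now on the columns may be inhomogeneous: the vertex in row $a$ and column $u$ uses \eqref{eq:weights} with $(s,x)$ replaced by $(s_u,\xi_ux_a)$. We restrict the model to the rectangle with $n$ rows and $N$ columns, and assign the position $N+1$ to every path that leaves through its right side. This does not change $\O_\mu$. In condition (a), the point $s$ is replaced by the points $s_u\xi_u$, $1\le u\le N$.

For any word $w=(w_1,\dots,w_n)$ of colours, let $\E_w$ be the expectation in the model where colour $w_a$ enters row $a$. The rapidity of row $a$ is always $x_a$.

Write $[\,\cdot\,]$ for the indicator of a statement. At a vertex with parameters $(s,x)$, put $z=x/s$, $v_0=1$, and $v_k=s^2q^{\I_{\ge k}}$ for $k\ge1$. The six entries of \eqref{eq:weights} are cases of one formula:
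\begin{equation}\label{eq:uniform}
\operatorname{Prob}(j\to i)=\frac{z^{[j<i]}v_i-z^{[j<i+1]}v_{i+1}}{1-sx},\qquad i,j\ge0.
\end{equation}
Summing over $i<k$ gives
\begin{equation}\label{eq:cumulative}
\operatorname{Prob}(\text{the colour on the right is less than }k)=\frac{1-z^{[j<k]}v_k}{1-sx}.
\end{equation}
For large $k$ this equals $1$, so the weights are stochastic.

\subsection{Colour merging}

Let $\theta(0)=0$, and let $\theta(a)=i$ for $\ell_{i-1}<a\le\ell_i$. The \emph{rainbow model} is the one with $w=(1,2,\dots,n)$.

\begin{lem}\label{lem:merge}
Replacing each colour $a$ by $\theta(a)$ turns the rainbow model into the model with boundary colouring $\lambda$.
\end{lem}

\begin{proof}
Since $\theta$ is weakly increasing, for each $k\ge1$ there is $k^*\ge1$ such that $\theta(a)<k$ if and only if $a<k^*$. The expression \eqref{eq:cumulative} for the threshold $k^*$ is therefore equal to the same expression for the threshold $k$ and the recoloured incoming edges. So at each vertex the recoloured right edge has the correct conditional law, and it determines the recoloured top edge by conservation of paths.
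\end{proof}

\subsection{Recursive relations}

We let the operators \eqref{eq:T} act on functions of the rapidities. The operator $T_r$ commutes with multiplication by functions symmetric in $x_r,x_{r+1}$, and
\begin{equation}\label{eq:T-rules}
T_r\cdot1=q,\qquad T_r\cdot x_{r+1}=x_r.
\end{equation}
Moreover, $T_rh=qh$ if and only if $h$ is symmetric in $x_r,x_{r+1}$.

It is convenient to renormalize the functions $f_\varkappa$ and to allow zero entries.

\begin{defn}\label{def:F}
Let $\phi_u(x)=s_u(s_u-\xi_ux)/(1-s_u\xi_ux)$. Define $F_\eta(x_1,\dots,x_n)$ for $\eta\in\{0,\dots,N\}^n$ by
\[
F_\delta=\prod_{a=1}^n\prod_{u=1}^{\delta_a}\phi_u(x_a)\quad\text{if }\delta_1\le\dots\le\delta_n,\qquad\quad F_\eta=T_rF_{\fs_r\eta}\quad\text{if }\eta_r>\eta_{r+1}.
\]
\end{defn}

The proof of Theorem \ref{thm:rainbow} shows, in passing, that the order in which the recursion is applied does not matter. In the homogeneous case $(s_u,\xi_u)=(s,1)$ we have, for $\varkappa$ with positive entries,
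\begin{equation}\label{eq:F-f}
F_\varkappa(z_1,\dots,z_m)=\frac{\prod_{i=1}^m(1-sz_i)}{\prod_{u\ge1}(s^2;q)_{\mult_u(\varkappa)}}\,(-s)^{\varkappa_1+\dots+\varkappa_m}f_\varkappa(z_1,\dots,z_m).
\end{equation}
Indeed, this is clear for increasing $\varkappa$, and the prefactor commutes with every $T_r$.

\subsection{The exchange relation}

The next statement is the Yang--Baxter equation for the weights \eqref{eq:weights}, applied to two adjacent rows and summed over the right boundary.

\begin{prop}\label{prop:exchange}
Let $\Psi$ be a function of the states of the edges on the top boundary, not depending on the rapidities. If $w_r\ge w_{r+1}$, then
\begin{equation}\label{eq:exchange}
T_r\,\E_w\Psi=q\,\E_{\fs_rw}\Psi.
\end{equation}
In particular, $\E_w\Psi$ is symmetric in $x_r,x_{r+1}$ if $w_r=w_{r+1}$.
\end{prop}

\begin{proof}
Call a family $\psi(j_1,j_2)$ of rational functions of $x_1,x_2$ \emph{good} if $T_1\psi(j,j')=q\psi(j',j)$ for all $j\ge j'\ge0$. By \eqref{eq:T-rules}, this means that each $\psi(j,j)$ is symmetric and that, for $j>j'$,
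\begin{equation}\label{eq:good}
\psi(j,j')=\sigma+qx_2\sigma',\qquad\psi(j',j)=\sigma+x_1\sigma'
\end{equation}
with symmetric $\sigma,\sigma'$ depending on $j,j'$. Good families form a vector space over the symmetric rational functions.

Fix the states of the vertical edges just below row $r$ and just above row $r+1$, and rename the rapidities of these rows $x_1,x_2$. It suffices to show that the total weight $Z(j_1,j_2)$ of the two rows, with incoming colours $j_1,j_2$ and summed over the right boundary, is good. We use induction on the number of columns. With no columns, $Z=1$.

Let $M_{i_1i_2}(j_1,j_2)$ be the weight of the first column, for its given bottom state, when the colours $i_1,i_2$ exit to the right. Goodness only compares $(j_1,j_2)$ with $(j_2,j_1)$, and these two inputs force the same unordered pair $\{i_1,i_2\}$ by conservation. Applying \eqref{eq:good} to the remaining columns, we see that it is enough to prove that the families
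\begin{equation}\label{eq:three}
M_{ii},\qquad M_{ii'}+M_{i'i},\qquad x_1M_{ii'}+qx_2M_{i'i}\qquad(i<i')
\end{equation}
are good.

Absorb $\xi_1$ into the rapidities, and write $s=s_1$, $z_1=x_1/s$, $z_2=x_2/s$. The lower vertex multiplies $v_k$ by $q^{[i_1<k]-[j_1<k]}$. Hence \eqref{eq:uniform} gives
\begin{gather*}
(1-sx_1)(1-sx_2)M_{i_1i_2}=\sum_{k_1=i_1}^{i_1+1}\ \sum_{k_2=i_2}^{i_2+1}(-1)^{k_1+k_2-i_1-i_2}\,v_{k_1}v_{k_2}\,q^{[i_1<k_2]}\,C_{k_1k_2},\\
C_{k_1k_2}(j_1,j_2)=z_1^{[j_1<k_1]}z_2^{[j_2<k_2]}q^{-[j_1<k_2]}.
\end{gather*}
For $i<i'$, this expresses $M_{ii'}$ and $M_{i'i}$ as the same linear combination of the families $qC_{kk'}$ and $C_{k'k}$, respectively, with $k\le k'$. It expresses $M_{ii}$ through $C_{ii}$, $C_{i+1,i+1}$ and $qC_{i,i+1}+C_{i+1,i}$. So all the families \eqref{eq:three} are combinations, with symmetric coefficients, of
\[
P=qC_{kk'}+C_{k'k}\qquad\text{and}\qquad Q=q(z_1C_{kk'}+z_2C_{k'k}),\qquad k\le k'.
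\]
The values of $P$ and $Q$ depend only on which of the intervals $[0,k)$, $[k,k')$, $[k',\infty)$ contain $j_1$ and $j_2$. With $j_1$ indexing the rows and $j_2$ the columns, they are
\begin{gather*}
P=\begin{pmatrix}(1+q^{-1})z_1z_2&z_1z_2+q^{-1}z_1&(1+q^{-1})z_1\\ z_1z_2+z_2&z_1+z_2&1+z_1\\ (1+q)z_2&1+qz_2&1+q\end{pmatrix},\\[4pt]
Q=\begin{pmatrix}z_1z_2(z_1+z_2)&z_1z_2(1+z_1)&z_1(z_1+z_2)\\ z_1z_2(1+qz_2)&(1+q)z_1z_2&qz_1z_2+z_1\\ qz_2(z_1+z_2)&qz_1z_2+qz_2&q(z_1+z_2)\end{pmatrix}.
\end{gather*}
The diagonal entries are symmetric, and each pair of mirror entries has the form \eqref{eq:good}.
\end{proof}

\section{Averages of rainbow observables}\label{sec:rainbow}

In this section we compute the averages for distinct colours. Let $\nu_a\in\{1,\dots,N+1\}$ be the exit position of the path of colour $a$. For $\eta\in\{0,\dots,N\}^n$, define
\begin{equation}\label{eq:D}
D_\eta(\nu)=[\nu_a>\eta_a\text{ for all }a]\cdot q^{\#\{a<b\,:\,\eta_b<\eta_a<\nu_b\}}.
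\end{equation}
Up to a constant power of $q$, this is the rainbow case of \eqref{eq:obs}, with $\eta_a=0$ for the colours absent from $\mu$; see Lemma \ref{lem:obs-merge}.

\begin{thm}\label{thm:rainbow}
In the rainbow model, $\E\,D_\eta=F_\eta(x_1,\dots,x_n)$.
\end{thm}

We first compute the same average with the incoming colours sorted according to $\eta$. Let $\inv(\eta)=\#\{a<b:\eta_a>\eta_b\}$.

\begin{lem}\label{lem:freeze}
Let $w$ be a permutation of $1,\dots,n$ for which $\delta=(\eta_{w_1},\dots,\eta_{w_n})$ is weakly increasing. Then $\E_wD_\eta=q^{\inv(\eta)}F_\delta$.
\end{lem}

\begin{proof}
If $\nu_b>\eta_b$, then $[\eta_b<\eta_a<\nu_b]=[\eta_b<\eta_a]-[\nu_b\le\eta_a]$. So the claim is that
\begin{equation}\label{eq:freeze}
\E_w\Bigl([\nu_a>\eta_a\text{ for all }a]\cdot q^{-\#\{a<b\,:\,\nu_b\le\eta_a\}}\Bigr)=\prod_{a=1}^n\prod_{u=1}^{\delta_a}\phi_u(x_a).
\end{equation}
We prove this by induction on $n$, for any $n$ distinct colours. The case $n=0$ is trivial.

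Let $c=w_n$ be the colour entering the top row. Since $\eta_c$ is the largest entry of $\eta$, only the first $\eta_c$ columns matter. The condition $\nu_c>\eta_c$ says that the path of colour $c$ runs straight across these columns. A horizontal edge holds only one path, so all other paths in these columns cross the top row vertically. By the entry $i\to i$ of \eqref{eq:weights}, with $I_c=0$, the weight of this part of the top row is
\[
q^{\#\{b>c\,:\,\nu_b\le\eta_c\}}\prod_{u=1}^{\eta_c}\phi_u(x_n).
\]
This power of $q$ cancels the contribution of the pairs $c<b$ in \eqref{eq:freeze}. The pairs $a<c$ contribute nothing, because $\nu_c>\eta_c\ge\eta_a$. What remains is $\prod_{u\le\eta_c}\phi_u(x_n)$ times the left-hand side of \eqref{eq:freeze} for the lower $n-1$ rows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rainbow}]
Start from $w=(1,\dots,n)$. As long as $\eta_{w_r}>\eta_{w_{r+1}}$ for some $r$, replace $w$ by $\fs_rw$. The process stops after $L=\inv(\eta)$ steps $r_1,\dots,r_L$, at a word $w^*$ as in Lemma \ref{lem:freeze}. Any two colours are exchanged at most once, so they are still in their original order $w_r<w_{r+1}$ when this happens. Proposition \ref{prop:exchange}, applied to $\fs_rw$, therefore gives $\E_wD_\eta=q^{-1}T_r\E_{\fs_rw}D_\eta$ at every step. Hence
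\[
\E\,D_\eta=q^{-L}\,T_{r_1}\cdots T_{r_L}\E_{w^*}D_\eta=T_{r_1}\cdots T_{r_L}F_\delta=F_\eta.\qedhere
\]
\end{proof}

\begin{ex}
Take $n=2$ and $\eta=(1,0)$, so that $D_\eta=[\nu_1>1]\,q^{[\nu_2>1]}$ and $w^*=(2,1)$. Colour $1$ passes the first column with probability $\phi_1(x_2)$ if colour $2$ has passed it, and with probability $q\phi_1(x_2)$ if colour $2$ has turned up. In both cases the conditional average of $D_\eta$ is $q\phi_1(x_2)$. Thus $\E\,D_\eta=T_1\phi_1(x_2)$.
\end{ex}

\begin{cor}\label{cor:poles}
For $\varkappa\in\{0,\dots,N\}^m$, the rational function $F_\varkappa(y_1^{-1},\dots,y_m^{-1})$ has poles only at $y_i=s_u\xi_u$, $1\le u\le N$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:rainbow} for $m$ rows, it is a polynomial in the vertex weights. A weight in column $u$ and a row of rapidity $y^{-1}$ is a linear function of $y$ divided by $y-s_u\xi_u$.
\end{proof}

\section{Integral representations}\label{sec:integral}

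We now write $F_\eta$ as an integral whose dimension is the number of nonzero entries of $\eta$, and then sum the integrands over the positions of these entries. Fix admissible contours, and abbreviate
\[
\langle h\rangle=\frac1{(2\pi\sqrt{-1})^m}\oint_{\Gamma_1}\cdots\oint_{\Gamma_m}\prod_{1\le i<j\le m}\frac{y_j-y_i}{y_j-qy_i}\;h(y_1,\dots,y_m)\prod_{i=1}^m\frac{dy_i}{y_i}.
\]
For $1\le a\le n$, put
\begin{equation}\label{eq:g}
g_a(y)=\frac{\Pi_a(y)-\Pi_{a-1}(y)}{1-q}=\frac{-x_ay}{1-x_ay}\,\Pi_a(y).
\end{equation}

\subsection{Distinct colours}

\begin{prop}\label{prop:integral}
Let $a_1<\dots<a_m$ be the positions of the nonzero entries of $\eta$, and let $\varkappa=(\eta_{a_1},\dots,\eta_{a_m})$. Then
\begin{equation}\label{eq:integral}
F_\eta(x_1,\dots,x_n)=\bigl\langle F_\varkappa(y_1^{-1},\dots,y_m^{-1})\,g_{a_1}(y_1)\cdots g_{a_m}(y_m)\bigr\rangle.
\end{equation}
\end{prop}

\begin{proof}
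Suppose first that $(a_1,\dots,a_m)=(n-m+1,\dots,n)$. By Definition \ref{def:F}, the left-hand side is $F_\varkappa(x_{n-m+1},\dots,x_n)$. On the right we have $g_n(y_m)/y_m=1/(y_m-x_n^{-1})$. By (a), (b) and Corollary \ref{cor:poles}, the only pole inside $\Gamma_m$ is $y_m=x_n^{-1}$. Taking the residue substitutes $x_n$ for the last argument of $F_\varkappa$ and produces the factor
\[
\prod_{i<m}\frac{1-x_ny_i}{1-qx_ny_i},
\]
which removes $x_n$ from each $g_{a_i}(y_i)$. We are left with an integral of the same form, with $m$ and $n$ lowered by one. After $m$ steps we reach $F_\varkappa(x_{n-m+1},\dots,x_n)$.

Every other set of positions is reached by moving nonzero entries to the left past zeros. So assume \eqref{eq:integral} for $\eta$, for all rapidities that satisfy (a), and suppose that $\eta_{a-1}=0<\eta_a$. Apply $T_{a-1}$, acting on the rapidities, to both sides. This is legitimate because (a) is an open condition that is symmetric in the rapidities. The left-hand side becomes $F_{\fs_{a-1}\eta}$. On the right, the only factor that is not symmetric in $x_{a-1},x_a$ is $g_a$, and \eqref{eq:T-rules} gives
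\[
T_{a-1}\,g_a(y)=T_{a-1}\,\frac{(x_{a-1}x_ay^2-x_ay)\,\Pi_a(y)}{(1-x_{a-1}y)(1-x_ay)}=\frac{(qx_{a-1}x_ay^2-x_{a-1}y)\,\Pi_a(y)}{(1-x_{a-1}y)(1-x_ay)}=g_{a-1}(y).
\]
This is \eqref{eq:integral} for $\fs_{a-1}\eta$.
\end{proof}

\subsection{Summing over the rows of one colour}

Let $\R_d$ be the space of rational functions of $y_1,\dots,y_d$ whose denominators are products of factors $1-x_ay_i$. The formal sums $h_0+h_1+h_2+\cdots$ with $h_d\in\R_d$ form an associative algebra under concatenation,
\[
(h\otimes h')(y_1,\dots,y_{d+d'})=h(y_1,\dots,y_d)\,h'(y_{d+1},\dots,y_{d+d'}).
\]
Let $\J$ be the set of formal sums in which every $h_d$ is a finite sum of terms
\begin{equation}\label{eq:negligible}
(y_{p+1}-qy_p)\,h,\qquad 1\le p<d,\quad h\in\R_d\text{ symmetric in }y_p,y_{p+1}.
\end{equation}
This is a two-sided ideal. For $A,B\in\R_1$, define
\[
G_d(A,B)=\sum_{j=0}^d\frac{(-1)^jq^{\binom{d-j}2}}{(q;q)_j(q;q)_{d-j}}\,A^{\otimes j}\otimes B^{\otimes(d-j)}.
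\]
The second line of \eqref{eq:intro} is the concatenation of the functions $G_{\fm_k}(\Pi_{\ell_{c_k-1}},\Pi_{\ell_{c_k}})$, $k=1,\dots,\alpha$.

\begin{lem}\label{lem:telescope}
For $0\le k\le l\le n$ and $d\ge1$,
\[
G_d(\Pi_k,\Pi_l)\equiv\sum_{k<a_1<\dots<a_d\le l}g_{a_1}\otimes\dots\otimes g_{a_d}\pmod\J.
\]
\end{lem}

\begin{proof}
Euler's identity \cite[Section 1.3]{GR} states that, as formal power series,
\begin{equation}\label{eq:euler}
\mathcal E(t):=\sum_{j\ge0}\frac{q^{\binom j2}t^j}{(q;q)_j}\qquad\text{has inverse}\qquad\sum_{j\ge0}\frac{(-t)^j}{(q;q)_j}.
\end{equation}
Hence $G(A,B):=\sum_{d\ge0}G_d(A,B)=\mathcal E(A)^{-1}\otimes\mathcal E(B)$, and therefore
\begin{equation}\label{eq:telescope}
G(\Pi_k,\Pi_l)=G(\Pi_k,\Pi_{k+1})\otimes\dots\otimes G(\Pi_{l-1},\Pi_l).
\end{equation}
It remains to show that $G(\Pi_{a-1},\Pi_a)\equiv1+g_a\pmod\J$, since the lemma is then the degree $d$ part of \eqref{eq:telescope}.

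Take $A=\Pi_{a-1}$ and $B=\Pi_a$. Then $G_0=1$ and $G_1=g_a$. Comparing the coefficients of $A^{\otimes j}\otimes B^{\otimes(d-j)}$, and using $1-q^d=q^j(1-q^{d-j})+(1-q^j)$, we get
\begin{equation}\label{eq:G-rec}
(1-q^d)\,G_d=q^{d-1}G_{d-1}\otimes B-A\otimes G_{d-1}.
\end{equation}
For $d=2$ this reads
\[
(1-q^2)\,G_2=(y_2-qy_1)\,\frac{x_a\,\Pi_a(y_1)\Pi_a(y_2)}{(1-x_ay_1)(1-x_ay_2)}.
\]
So $G_2\in\J$, and \eqref{eq:G-rec} gives $G_d\in\J$ for all $d\ge2$.
\end{proof}

The terms \eqref{eq:negligible} do not contribute to our integrals.

\begin{lem}\label{lem:vanish}
Let $h(y_1,\dots,y_m)$ be a rational function that is symmetric in $y_p,y_{p+1}$ and has poles only at $y_i=x_a^{-1}$ and $y_i=s_u\xi_u$. Then $\langle(y_{p+1}-qy_p)\,h\rangle=0$.
\end{lem}

\begin{proof}
The denominator $y_{p+1}-qy_p$ cancels, and the integrand is antisymmetric in $y_p,y_{p+1}$. Its poles in $y_{p+1}$ lie among the points $0$, $x_a^{-1}$, $s_u\xi_u$, the points $qy_i$ with $i<p$, and the points $q^{-1}y_j$ with $j>p+1$. By (a), (b) and (c), each of these is inside both $\Gamma_p$ and $\Gamma_{p+1}$ or outside both. We may thus replace $\Gamma_{p+1}$ by $\Gamma_p$, and the integral vanishes by antisymmetry.
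\end{proof}

\section{Observables of the coloured model}\label{sec:obs}

In this section we write $\O_\mu$ as a sum of rainbow observables and complete the proof.

\subsection{Merging the observables}

Call $\{\ell_{i-1}+1,\dots,\ell_i\}$ the $i$th \emph{block}. Let $\A_\lambda(\mu)$ be the set of $\eta\in\{0,\dots,N\}^n$ that take the value $u$ exactly $m_i^{(u)}$ times on the $i$th block, for all $i,u\ge1$. In analogy with $f_\mu(\kappa;\cdot)$, put
\[
F_\mu(\kappa;z_1,\dots,z_m)=\sum_{\varkappa\in\A_\kappa(\mu)}F_\varkappa(z_1,\dots,z_m).
\]

\begin{lem}\label{lem:obs-merge}
Let $\nu\in\{1,\dots,N+1\}^n$, and let $\theta_*(\nu)$ be the coloured composition in which the part $\nu_a$ has colour $\theta(a)$. Then
\[
\O_\mu(\theta_*(\nu))=q^{e(\mu)}\sum_{\eta\in\A_\lambda(\mu)}D_\eta(\nu).
\]
\end{lem}

\begin{proof}
We use the inversion formula for $q$-binomial coefficients \cite[Section 1.7]{Sta}: for a totally ordered set $R$ with $H$ elements,
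\begin{equation}\label{eq:gauss}
\sum_{S\subseteq R,\ |S|=d}q^{\#\{a<b\,:\,a\in S,\ b\in R\setminus S\}}=\binom Hd_q.
\end{equation}
Build $\eta$ by choosing the sets $S_u=\{a:\eta_a=u\}$ in the order $u=N,\dots,1$. The indicator in \eqref{eq:D} requires
\[
S_u\subseteq R_u:=\{a:\nu_a>u\}\setminus(S_{u+1}\cup\dots\cup S_N).
\]
Whatever the earlier choices were, $R_u$ has $H_i:=H_i^{\theta_*(\nu)/\mu}(u+1)$ elements in the $i$th block, and $S_u$ must contain $m_i^{(u)}$ of them. The exponent in \eqref{eq:D} is the sum over $u$ of the number of pairs $a<b$ with $a\in S_u$ and $b\in R_u\setminus S_u$. The number of such pairs with $a$ and $b$ in different blocks does not depend on $S_u$, and the pairs within one block are handled by \eqref{eq:gauss}. So the sum over $S_u$ equals
\[
\prod_{i\ge1}q^{m_i^{(u)}\sum_{k>i}(H_k-m_k^{(u)})}\binom{H_i}{m_i^{(u)}}_q.
\]
This includes the case where no choice is possible, in which one of the $q$-binomial coefficients is zero. The product over $u$ is $q^{-e(\mu)}\O_\mu(\theta_*(\nu))$.
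\end{proof}

\begin{cor}\label{cor:sum}
In the model with boundary colouring $\lambda$,
\begin{equation}\label{eq:sum}
\E\,\O_\mu=q^{e(\mu)}\sum_{\eta\in\A_\lambda(\mu)}F_\eta(x_1,\dots,x_n).
\end{equation}
Moreover, $F_\mu(\kappa;z_1,\dots,z_m)$ is symmetric in each group of variables $z_p$, $\fm[1,k-1]<p\le\fm[1,k]$.
\end{cor}

\begin{proof}
Equation \eqref{eq:sum} follows from Lemma \ref{lem:merge}, Lemma \ref{lem:obs-merge} and Theorem \ref{thm:rainbow}. For $\lambda=\kappa$, it identifies $q^{e(\mu)}F_\mu(\kappa;z_1,\dots,z_m)$ with an average in the model with $m$ rows of rapidities $z_1,\dots,z_m$. By Proposition \ref{prop:exchange}, this average is symmetric in the rapidities of adjacent rows with the same incoming colour.
\end{proof}

\subsection{The main result}

\begin{thm}\label{thm:main}
For arbitrary column inhomogeneities and any admissible contours,
\begin{equation}\label{eq:main}
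\E\,\O_\mu=q^{e(\mu)}\Bigl\langle F_\mu(\kappa;y_1^{-1},\dots,y_m^{-1})\cdot\bigotimes_{k=1}^\alpha G_{\fm_k}\bigl(\Pi_{\ell_{c_k-1}},\Pi_{\ell_{c_k}}\bigr)\Bigr\rangle,
\end{equation}
where the factors are concatenated in increasing order of $k$.
\end{thm}

\begin{proof}
An element of $\A_\lambda(\mu)$ is given by two independent choices. The first is the set of positions of its nonzero entries, with $\fm_k$ positions in the block of colour $c_k$ for each $k$. The second is the sequence $\varkappa\in\A_\kappa(\mu)$ of these entries. Substituting Proposition \ref{prop:integral} into \eqref{eq:sum}, we obtain
\[
\E\,\O_\mu=q^{e(\mu)}\Bigl\langle F_\mu(\kappa;y_1^{-1},\dots,y_m^{-1})\cdot\bigotimes_{k=1}^\alpha\ \sum_{\ell_{c_k-1}<a_1<\dots<a_{\fm_k}\le\ell_{c_k}}g_{a_1}\otimes\dots\otimes g_{a_{\fm_k}}\Bigr\rangle.
\]
Replace the inner sums by $G_{\fm_k}(\Pi_{\ell_{c_k-1}},\Pi_{\ell_{c_k}})$, one $k$ at a time. By Lemma \ref{lem:telescope}, each replacement changes the concatenation by terms \eqref{eq:negligible} in which $y_p$ and $y_{p+1}$ belong to the same group of variables. The factor $F_\mu(\kappa;\cdot)$ is symmetric in these two variables by Corollary \ref{cor:sum}, and its poles are described by Corollary \ref{cor:poles}. By Lemma \ref{lem:vanish}, the integral does not change.
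\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
In the homogeneous case, summing \eqref{eq:F-f} over $\varkappa\in\A_\kappa(\mu)$ gives
\[
F_\mu(\kappa;y_1^{-1},\dots,y_m^{-1})=\frac{(-s)^{\mu_1+\dots+\mu_m}}{\prod_{u\ge1}(s^2;q)_{|\bm m^{(u)}|}}\,f_\mu(\kappa;y_1^{-1},\dots,y_m^{-1})\prod_{i=1}^m\frac{y_i-s}{y_i}.
\]
With this substitution, \eqref{eq:main} is \eqref{eq:intro}.
\end{proof}

\begin{rmk}\label{rmk:inhom}
Theorem \ref{thm:main} also contains the inhomogeneous clause of \cite[Theorem 6.1]{BW2}. There, $(-s)^{\varkappa_1+\dots+\varkappa_m}f_\varkappa$ is replaced by a function $f^{\rm stoch}_\varkappa$ that obeys the same recursion and is given, for weakly increasing $\delta$, by
\[
f^{\rm stoch}_\delta=\prod_{u\ge1}(s_u^2;q)_{\mult_u(\delta)}\prod_{i=1}^m\left(\frac1{1-s_{\delta_i}\xi_{\delta_i}z_i}\prod_{u=0}^{\delta_i-1}\phi_u(z_i)\right),\qquad(s_0,\xi_0)=(s,1).
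\]
It is assumed there that $(s_u,\xi_u)=(s,1)$ whenever $u$ is a part of $\mu$. In that case $\phi_0=\phi_{\delta_i}$ for every $i$, so \eqref{eq:F-f} holds with $f^{\rm stoch}_\varkappa$ in place of $(-s)^{\varkappa_1+\dots+\varkappa_m}f_\varkappa$, and the same substitution applies.
\end{rmk}

\end{document}
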